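\documentclass[12pt]{article}
\usepackage[a4paper,text={15cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\eps{\varepsilon}
\def\lth{\langle\!\langle}
\def\rth{\rangle\!\rangle}
\def\Zh{\widehat{Z}}
\def\D{{\rm D}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\sA{\mathscr{A}}
\def\sB{\mathscr{B}}
\def\sD{\mathscr{D}}
\def\sK{\mathscr{K}}
\def\sN{\mathscr{N}}
\def\sT{\mathscr{T}}
\def\bM{{\bf M}}
\def\bP{{\bf P}}
\def\bL{{\bf L}}
\def\bG{{\bf G}}
\def\bK{{\bf K}}
\def\bC{{\bf C}}
\def\bR{{\bf R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Validity of Dispersive Phase Dynamics\\ for General Periodic Wavetrains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formal modulation theory predicts that the wavenumber of a Lagrangian wavetrain, viewed from a frame moving with a real Whitham characteristic, obeys a Korteweg--de Vries (KdV) equation with universal coefficients. This prediction is proved here, on the full KdV time scale, for a general class of semilinear Lagrangian systems. The wavetrain may have any amplitude and need not be reducible to a constant state by a symmetry. Neither integrability, analyticity nor positivity of the energy is used. The main hypothesis beyond hyperbolicity is that the Bloch eigenvalues have definite Krein signature. The same argument justifies the nonlinear Whitham equations for modulations of order one. Conversely, the error estimate is shown to fail for spectrally unstable wavetrains. The theory is applied to kink trains in an arbitrary periodic potential, to wavetrains of indefinite energy, and to a complex Klein--Gordon equation for which hyperbolicity is not enough.
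\end{abstract}

\section{Introduction}

Whitham theory describes slow variations of a family of periodic travelling waves $\Zh(kx+\omega t;k,\omega)$ of a Lagrangian system \cite{wlnlw}. The local wavenumber and frequency are predicted to satisfy the Whitham modulation equations (WMEs)
\begin{equation}\label{WME}
\sA(k,\omega)_T+\sB(k,\omega)_X=0\,,\qquad k_T=\omega_X\,,
\end{equation}
where $\sA$ and $\sB$ are the wave action and its flux. The characteristics $c$ are the roots of
\begin{equation}\label{char}
\sA_\omega c^2+(\sA_k+\sB_\omega)c+\sB_k=0\,.
\end{equation}
They are real and distinct when the Lighthill determinant $\Delta_L=\sA_\omega\sB_k-\sA_k\sB_\omega$ is negative.

Ratliff \cite{r19}, extending the zero characteristic case of Bridges \cite{b13}, found that dispersion appears along every such characteristic. If the wavenumber is perturbed by $\eps^2q(X,T)$, with $X=\eps(x+ct)$ and $T=\eps^3t$, then solvability at order $\eps^5$ requires
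\begin{equation}\label{KdV}
\sT q_T+\sN qq_X+\sK q_{XXX}=0\,.
\end{equation}
Here
\[
\sT=\sA_k+\sB_\omega+2c\sA_\omega=\pm2\sqrt{-\Delta_L}\,,\qquad
\sN=(\partial_k+c\partial_\omega)^2(\sB+c\sA)\,,
\]
and $\sK$ comes from the linearisation about the wave. The later paper \cite{r20} expresses $\sK$ through the Bloch spectrum and treats several phases and the case $\sN=0$. These reductions are formal. They do not show that any solution follows (\ref{KdV}) for times of order $\eps^{-3}$. A perturbation of size $\eps^2$ could amplify errors by a factor $e^{C/\eps}$ over such times.

Error estimates are known when a gauge symmetry turns the wave into a constant state. For plane waves of nonlinear Schr\"odinger (NLS) equations, the KdV limit is justified in \cite{bgss,cr,cds} and the WMEs in \cite{ds,bks,bkz}. Schneider and Thorin \cite{st} have recently unified these limits in Sobolev spaces. The WMEs for complex Klein--Gordon plane waves are justified in Gevrey spaces in \cite{hls}. Bauer, D\"ull and Schneider \cite{bds} treat both limits for a Boussinesq model with prescribed periodic coefficients.

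Less is known for waves without such a symmetry, although these are the waves for which Whitham theory was designed. There is a nonlinear theory for dissipative systems \cite{dsss}. For conservative systems the justifications are spectral or linear \cite{jz,bnr,jmmp,rod}, or rely on inverse scattering \cite{ll,bm}. The closest nonlinear result is that of Bukieda and de Rijk \cite{bdr}. They prove stability under localised perturbations using a conserved energy with nonnegative Hessian. Their theorem bounds the phase modulation but does not identify the equation it obeys.

This paper proves that (\ref{KdV}) is valid for $0\le t\le T_0\eps^{-3}$ for general single-phase wavetrains of semilinear Lagrangian systems, under a condition on Krein signatures (Theorem \ref{thm-kdv}). It also proves the validity of (\ref{WME}) for modulations of order one (Theorem \ref{thm-wme}). To our knowledge these are the first nonlinear validity theorems for either equation that apply to non-integrable conservative wavetrains which cannot be reduced to constant states. Theorem \ref{thm-fail} shows that hyperbolicity, which suffices for the formal derivation, does not suffice for the error estimate.

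The proof combines an approximate solution of high order with a linear estimate, a strategy familiar from geometric optics and used in \cite{bkz}. The new ingredient is the linear estimate. We build a positive conserved form for each uniform wavetrain and let it vary with the local wavenumber and frequency. We then correct it so that it annihilates the phase shift of the \emph{modulated} wave exactly. The corrected form grows at a rate set by the gradient of the wavenumber, which is $\eps^3$, instead of its amplitude, which is $\eps^2$.

The paper is arranged as follows. The setting and the theorems are given in \S\ref{sec-set}. The reduction is carried to all orders in \S\ref{sec-mod}, and the error is estimated in \S\ref{sec-err}. Three examples follow in \S\S\ref{sec-kink}--\ref{sec-ckg}, and \S\ref{sec-cr} discusses the limits of the results.

\section{Whitham Averaging, Hyperbolicity and Krein Signature}\label{sec-set}

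\subsection{The Class of Equations}

Let $Z(x,t)$ be a real vector, $x\in\R$, and consider the Lagrangian density
\[
\mathcal L=Q(Z,Z_t,Z_x,Z_{xx},\ldots)-S(Z)\,,
\]
where $Q$ is a quadratic form with constant coefficients and $S$ is smooth. We suppose that the Euler--Lagrange equation is
\begin{equation}\label{EL}
\mathcal E(Z):=\bM Z_t-\bP(\partial_x)Z-\nabla S(Z)=0\,,
\end{equation}
with $\bM$ skew-symmetric and invertible and $\bP$ formally symmetric. The multisymplectic form in \cite{r19} has $\bP=-{\bf J}\partial_x$. We retain higher derivatives in $\bP$ so that (\ref{EL}) is an evolution equation. We assume that there are integers $m_i\ge0$ with the following properties.
\begin{itemize}
\item[(S1)] $\bP_{ij}$ has order at most $m_i+m_j$, and $\bM_{ij}=0$ if $m_i+m_j=0$. For large real $|\xi|$, $\bP(i\xi)\ge C^{-1}{\rm diag}(|\xi|^{2m_i})$.
\item[(S2)] The $i$th component of $\bM^{-1}\nabla S$ depends only on those $Z_j$ with $m_j\ge\max(m_i,1)$.
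\end{itemize}
This covers systems of semilinear wave, beam and Schr\"odinger equations.

The energy space is $\cH=\prod_iH^{m_i}(\R)$, with norm $\|\cdot\|$. The operator $\bM^{-1}\bP$ generates a group on $\cH$, since it is bounded at low frequencies and conserves an equivalent norm at high frequencies. By (S2) the nonlinearity is locally Lipschitz for perturbations in $\cH$, so the Cauchy problem for such perturbations is locally well posed. It also follows from (S2) that $\D^2S$ involves only components with $m_i\geq1$. We write $H^\infty=\bigcap_sH^s(\R)$.

\subsection{Wavetrains and their Linearisation}

Let $\Zh(\theta;a)$, with $a=(k,\omega)$ in an open subset of $\{k>0\}$, be a smooth family of nonconstant profiles such that $\Zh(kx+\omega t;a)$ solves (\ref{EL}) and
\[
\Zh(\theta+2\pi;a)=\Zh(\theta;a)+e\,.
\]
Usually $e=0$. To include kink trains we allow any fixed $e$ for which $Q$ and $S$ are invariant under $Z\mapsto Z+e$. Let $\mathscr L(a)$ be the average of $\mathcal L$ over the wave, and put $\sA=\mathscr L_\omega$ and $\sB=\mathscr L_k$. The averaged inner product over a period, linear in its second entry, is $\lth\cdot,\cdot\rth$.

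Perturbations $e^{i(\kappa x+\nu t)}v(\theta)$ with $v$ periodic are governed by the operator
\[
\bL(\kappa,\nu)=\bP(k\partial_\theta+i\kappa)+\D^2S(\Zh)-\bM(\omega\partial_\theta+i\nu)\,,
\]
which is Hermitian for real $\kappa,\nu$. Put $\bL=\bL(0,0)$, $\bL_\ell=\bL(k\ell,\omega\ell)$ and $\bG=i\bM$. In the frame of the wave, the Bloch modes $e^{i\mu t+i\ell\theta}v(\theta)$ solve
\begin{equation}\label{pencil}
\bL_\ell v=\mu\bG v\,,\qquad |\ell|\le\tfrac12\,.
\end{equation}
The hypotheses on the wave with parameter $a$ are these.
\begin{itemize}
\item[(H1)] \emph{Nondegeneracy.} For large $|\xi|$, $\bP(i\xi)-i\xi(\omega/k)\bM\ge C^{-1}{\rm diag}(|\xi|^{2m_i})$. The kernel of $\bL$ on periodic functions is spanned by $\Zh_\theta$.
\item[(H2)] \emph{Hyperbolicity.} $\sA_\omega\ne0$ and $\Delta_L<0$.
\item[(H3)] \emph{Definite Krein signature.} Every eigenfunction of (\ref{pencil}) with $\mu\in\mathbb C$ and $(\ell,\mu)\ne(0,0)$ satisfies $\lth v,\bG v\rth\ne0$.
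\end{itemize}
The kernel condition and (H2) are the assumptions of \cite{r19}. The inequality in (H1) is automatic for Schr\"odinger systems, and for wave equations it says that the wave is subluminal. Hypothesis (H3) is Krein's condition for stability which survives small Hamiltonian perturbations \cite{ys}. It forces the eigenvalues concerned to be real and semisimple, with $\bG$ definite on each eigenspace. It allows modes of negative energy.

By (H1), for small real $(\kappa,\nu)$ there are a unique periodic $\zeta$ and a unique scalar $\sD$ with
\begin{equation}\label{LS}
\bL(\kappa,\nu)\zeta=\sD(\kappa,\nu)\frac{\Zh_\theta}{\lth\Zh_\theta,\Zh_\theta\rth}\,,\qquad \lth\Zh_\theta,\zeta-\Zh_\theta\rth=0\,.
\end{equation}
The function $\sD=\lth\zeta,\bL(\kappa,\nu)\zeta\rth$ is smooth and real. Complex conjugation of (\ref{LS}) shows that it is even. We define $\sK$ as the coefficient of $\kappa^4$ in $\sD(\kappa,c\kappa)$. When $\bP=-{\bf J}\partial_x$, expanding (\ref{LS}) in $\kappa$ gives the Jordan chain definition of \cite{r19}.

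Finally, at a chosen base point $a_0=(k_0,\omega_0)$ we normalise the family so that
\begin{equation}\label{norm}
\lth\Zh_\theta,\Zh_k\rth=\lth\Zh_\theta,\Zh_\omega\rth=0\,.
\end{equation}
This is achieved by shifting $\theta$ by a linear function of $a-a_0$, which changes neither $\mathscr L$ nor $\sD$.

\subsection{Statement of the Results}

\begin{theorem}\label{thm-kdv}
Assume (H1)--(H3) at $a_0$ and let $c$ be either characteristic. Let $\phi$ be a smooth solution on $\R\times[0,T_0]$ of
\begin{equation}\label{pKdV}
\sT\phi_T+\tfrac12\sN\phi_X^2+\sK\phi_{XXX}=0
\end{equation}
with $q=\phi_X\in C([0,T_0];H^\infty)$. Fix $n\ge9$. There are $C,d_0>0$ and, for all small $\eps$, smooth functions $\Theta$ and $Z^\eps$ on $\R\times[0,T_0\eps^{-3}]$ with the following properties.
\begin{itemize}
\item[(i)] With $X=\eps(x+ct)$ and $T=\eps^3t$, uniformly in $(x,t)$,
\begin{gather*}
\Theta=k_0x+\omega_0t+\eps\phi+O(\eps^2)\,,\qquad
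(\Theta_x,\Theta_t)=a_0+\eps^2(q,cq)+O(\eps^3)\,,\\
Z^\eps=\Zh(\Theta;k_0+\eps^2q,\omega_0+\eps^2cq)+O(\eps^3)\,.
\end{gather*}
\item[(ii)] Every solution of (\ref{EL}) with $d:=\|Z(0)-Z^\eps(0)\|\le d_0\eps^9$ exists for $0\le t\le T_0\eps^{-3}$ and satisfies
\[
\|Z(t)-Z^\eps(t)\|\le C(\eps^{-3}d+\eps^n)\,.
\]
\end{itemize}
\end{theorem}

Every $H^\infty$ solution of (\ref{KdV}) has such a potential $\phi$, and no smallness is required. If $\sK\neq0$ these solutions are global \cite{bs}, so $T_0$ is arbitrary. Solitons and their collisions are included.

\begin{theorem}\label{thm-wme}
Let $(k,\omega)=(\Phi_X,\Phi_T)$ be a smooth solution of (\ref{WME}) with $k_X,\omega_X\in C([0,T_0];H^\infty)$, taking values in a compact set on which (H1)--(H3) hold. Fix $n\ge3$. There are $C,d_0>0$, a function $\Phi_1\in C([0,T_0];H^\infty)$ and, for all small $\eps$, a smooth function
\[
Z^\eps=\Zh(\eps^{-1}\Phi+\Phi_1;k,\omega)+O(\eps)\,,\qquad (X,T)=(\eps x,\eps t)\,,
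\]
such that the following holds. Every solution of (\ref{EL}) with $d:=\|Z(0)-Z^\eps(0)\|\le d_0\eps^3$ exists for $0\le t\le T_0\eps^{-1}$ and satisfies $\|Z(t)-Z^\eps(t)\|\le C(\eps^{-1}d+\eps^n)$.
\end{theorem}

The construction of $Z^\eps$ uses only (H1) and (H2), so it can also be made when (H3) fails.

\begin{theorem}\label{thm-fail}
Assume (H1) and (H2) at $a_0$, and suppose that (\ref{pencil}) has a non-real eigenvalue for some $\ell$. Let $\phi$, $n$ and $Z^\eps$ be as in Theorem \ref{thm-kdv}, with $\phi$ bounded. For all small $\eps$ there is a solution with $\|Z(0)-Z^\eps(0)\|=\eps^n$ and $\|Z(t)-Z^\eps(t)\|\ge\eps^{1/2}$ at some time $t=O(|\log\eps|)$.
\end{theorem}

\section{Modulation Reduction to All Orders}\label{sec-mod}

\subsection{A Scalar Equation for the Phase}

The first step is a version of the two-timing method of Luke and Whitham \cite{luke,wlnlw}. Let $\Theta(x,t)$ be any phase and let $a=(k,\omega)=(\Theta_x,\Theta_t)$. For a function $Y(\theta,x,t)$ put
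\[
{\rm Res}=\bM(\omega\partial_\theta+\partial_t)Y-\bP(k\partial_\theta+\partial_x)Y-\nabla S(Y)\,.
\]
Then for every constant $\sigma$,
\begin{equation}\label{shift}
\mathcal E\big(Y(\Theta+\sigma,x,t)\big)={\rm Res}(\Theta+\sigma,x,t)\,.
\end{equation}
A product of components of $\partial^{\gamma_1}a,\ldots,\partial^{\gamma_r}a$, with all $|\gamma_i|\ge1$, is said to have \emph{weight} $\sum|\gamma_i|$.

\begin{lemma}\label{lem-red}
Assume (H1) and fix $N\ge3$. There is $Y=\Zh(\theta;a)+W_1+\cdots+W_N$, where $W_j$ is a sum of products of weight $j$ with smooth periodic coefficients depending on $(\theta,a)$, such that $\lth\Zh_\theta,W_j\rth=0$ and, when the derivatives of $a$ are small,
\begin{equation}\label{res}
{\rm Res}=-\mathcal W[\Theta]\frac{\Zh_\theta}{\lth\Zh_\theta,Y_\theta\rth}+{\rm Rem}\,,\qquad \mathcal W[\Theta]=A_t+B_x\,.
\end{equation}
Here ${\rm Rem}$ is a finite sum of products of weight greater than $N$, with coefficients smooth in $\theta$, $a$ and the derivatives of $a$. The functions $A$ and $B$ depend smoothly on $a$ and finitely many of its derivatives, and reduce to $\sA(a)$ and $\sB(a)$ when those derivatives vanish.
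\end{lemma}

\begin{proof}
Expand $\nabla S(Y)$ by Taylor's formula. The part of ${\rm Res}$ of weight zero vanishes. The part of weight $j$ is $-\bL W_j+F_j$, where $F_j$ depends only on $\Zh,W_1,\ldots,W_{j-1}$. By (H1), $\bL$ is elliptic with kernel spanned by $\Zh_\theta$. Hence there is a unique $W_j\perp\Zh_\theta$ which makes this part a multiple of $\Zh_\theta$. Up to weight $N$, ${\rm Res}$ is then a multiple of $\Zh_\theta$, and this gives (\ref{res}) with $\mathcal W:=-\lth Y_\theta,{\rm Res}\rth$.

To obtain the conservation form, let $I[Y,\Theta]$ be the action of $Y(\Theta+\sigma,x,t)$ averaged over $\sigma$. For compactly supported $h(x,t)$, it is unchanged when $(Y,\Theta)$ is replaced by $(Y(\theta-h,x,t),\Theta+h)$. Therefore $\lth Y_\theta,{\rm Res}\rth=\delta I/\delta\Theta$. The averaged density contains $\Theta$ only through $k$, $\omega$ and their derivatives. So $\mathcal W=A_t+B_x$, with $A=\delta I/\delta\omega$ and $B=\delta I/\delta k$ taken at fixed $Y$. When the derivatives of $a$ vanish, $Y=\Zh$ is a critical point of the averaged density, and so $A=\mathscr L_\omega$ and $B=\mathscr L_k$.
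\end{proof}

\subsection{The Linear Terms}

Let $w(\kappa,\nu)$ be the symbol of the linearisation of $\mathcal W$ at $\Theta=k_0x+\omega_0t$. The derivative of $Y(\Theta,x,t)$ in the direction $e^{i(\kappa x+\nu t)}$ is $e^{i(\kappa x+\nu t)}\tilde\zeta$, where
\[
\tilde\zeta=\Zh_\theta+i\kappa\Zh_k+i\nu\Zh_\omega+(\mbox{terms from the }W_j)\,.
\]
By (\ref{norm}), $\tilde\zeta-\Zh_\theta\perp\Zh_\theta$. Linearising (\ref{shift}) and (\ref{res}) shows that $(\tilde\zeta,w)$ solves (\ref{LS}) up to terms of order $N+2$ in $(\kappa,\nu)$. That system is uniquely solvable, so $w$ and $\sD$ agree through order four. In particular $w$ has no cubic terms, and
\begin{equation}\label{Dexp}
\sD=-(\sA_\omega\nu^2+2\sA_k\kappa\nu+\sB_k\kappa^2)+O(\kappa^4+\nu^4)\,.
\end{equation}

Two consequences will be needed. Setting $\kappa=0$ and pairing (\ref{LS}) with $\Zh_\theta$ gives
\begin{equation}\label{Aw}
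\lth\Zh_\theta,\bM\Zh_\omega\rth=-\sA_\omega\,.
\end{equation}
Under (H2), the implicit function theorem applied to $\kappa^{-2}\sD(\kappa,\kappa z)$ gives, for each characteristic $c=c_\pm$, a real branch of zeros
\begin{equation}\label{branch}
\nu_\pm(\kappa)=c\kappa+(\sK/\sT)\kappa^3+O(\kappa^5)\,.
\end{equation}
This is the relation between $\sK$ and the Bloch spectrum found in \cite{r20}. Formulae (\ref{Dexp})--(\ref{branch}) do not depend on (\ref{norm}), so they hold at every parameter value satisfying (H1) and (H2).

\subsection{The KdV Scaling}\label{sec-kdvscale}

Put $\bar c=\frac12(c_++c_-)$, $s=c-\bar c\ne0$ and
\[
\xi=\eps(x+\bar ct)\,,\qquad\tau=\eps t\,,\qquad\Box=\partial_\tau^2-s^2\partial_\xi^2\,.
\]
Then $X=\xi+s\tau$, $T=\eps^2\tau$ and $\sT=2s\sA_\omega$. In this subsection $\nabla$ and ${\rm div}$ refer to $(\xi,\tau)$. For $\Theta=k_0x+\omega_0t+\eps u(\xi,\tau)$, Taylor expansion of $A$ and $B$ gives
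\begin{equation}\label{Feq}
\mathcal F(u):=\eps^{-3}\mathcal W=\sA_\omega\Box u+\eps^2\big(D_4u+{\rm div}\,Q_2(\nabla u)\big)+\eps^3{\rm div}\,G_\eps[u]\,.
\end{equation}
The constant coefficient operator $D_4$ corresponds to the quartic part of $\sD$, and $Q_2$ to the quadratic part of $(\sA,\sB)$. The function $G_\eps$ is smooth in $\eps$, $\nabla u$ and finitely many derivatives of $\nabla u$, and it vanishes when $\nabla u\equiv0$. There is no term of order $\eps$, because $w$ has no cubic terms.

Write $f\in\mathcal O(\eps^p)$ if $f$ and each of its $(\xi,\tau)$ derivatives is $O(\eps^p)$ in $L^2(d\xi)$, uniformly for $0\le\tau\le T_0\eps^{-2}$. For $u=\phi(X,T)+\eps\phi_1(X,T)$ we find
\[
\begin{split}
\mathcal F(u)={}&\eps^2\partial_X\big(\sT\phi_T+\tfrac12\sN\phi_X^2+\sK\phi_{XXX}\big)\\
&+\eps^3\partial_X\big(\sT\phi_{1T}+\sN q\phi_{1X}+\sK\phi_{1XXX}+g\big)+\mathcal O(\eps^4)\,,
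\end{split}
\]
where $g\in C([0,T_0];H^\infty)$ comes from $G_0$ and depends only on $q$. The first bracket vanishes by (\ref{pKdV}), which recovers the formal result of \cite{r19}. We choose $\phi_1$ to make the second vanish, with zero initial data. The usual energy estimates for this linear equation give $\phi_1\in C^\infty([0,T_0];H^\infty)$.

This expansion cannot in general be continued in $H^\infty$, because later forcing terms need not be $X$-derivatives. One must allow a wave on the other characteristic, as in the higher order theory of \cite{ww}. The next lemma does so at every order.

\begin{lemma}\label{lem-iter}
Suppose $\nabla(u-\phi)\in\mathcal O(\eps)$ and $\mathcal F(u)\in\mathcal O(\eps^p)$ with $p\ge4$. Then there is $h$, vanishing at $\tau=0$, with $\nabla h\in\mathcal O(\eps^{p-2})$ and $\mathcal F(u+h)\in\mathcal O(\eps^{p+1})$.
\end{lemma}

\begin{proof}
Consider the operator
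\[
\mathcal Mh=\Box h+\eps^2\sA_\omega^{-1}\big(D_4h+{\rm div}(Q_2'(\nabla\phi)\nabla h)\big)\,.
\]
In the terms of order $\eps^2$, replace $\partial_\tau^2h$ by $s^2\partial_\xi^2h$ as often as possible. Then add $-b\eps^2\partial_\xi^2\Box h$, with $b>0$ constant. The result is
\[
\begin{split}
\mathcal M_0h={}&(1-b\eps^2\partial_\xi^2)h_{\tau\tau}-s^2h_{\xi\xi}\\
&+\eps^2\big(b_1h_{\xi\xi\xi\xi}+b_2h_{\xi\xi\xi\tau}+g_1h_{\xi\xi}+g_2h_{\xi\tau}+g_3h_\xi+g_4h_\tau\big)\,.
\end{split}
\]
The $b_i$ are real constants, and we take $b$ so large that $b_1>0$. The $g_i$ are real and uniformly bounded with all derivatives. By construction $\mathcal M-\mathcal M_0=\eps^2D\,\Box$, where $D$ is a differential operator whose coefficients are bounded in the same way.

Solve $\mathcal M_0h=f:=-\mathcal F(u)/\sA_\omega$ with zero Cauchy data. A solution exists because, after inverting $1-b\eps^2\partial_\xi^2$, the terms in $g_i$ are bounded perturbations of a constant coefficient group. Multiplying by $h_\tau$ shows that
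\[
E(h)=\int h_\tau^2+b\eps^2h_{\xi\tau}^2+(s^2-\eps^2g_1)h_\xi^2+\eps^2b_1h_{\xi\xi}^2\,d\xi
\]
satisfies $E'\le C\eps^2E+2E^{1/2}\|f\|_{L^2}$. The same inequality holds for $\sum_{j\le r}E(\partial_\xi^jh)$ with $\|f\|_{H^r}$, since the commutators with the $g_i$ carry a factor $\eps^2$ and lose no derivatives. Gronwall's inequality on $[0,T_0\eps^{-2}]$ bounds $\nabla h$ by $C\eps^{p-2}$ in every $H^r$. The equation then bounds the $\tau$ derivatives, so $\nabla h\in\mathcal O(\eps^{p-2})$.

The equation also gives $\Box h\in\mathcal O(\eps^p)$, and hence $\mathcal Mh-f\in\mathcal O(\eps^{p+2})$. Finally, $\mathcal F(u+h)-\mathcal F(u)-\sA_\omega\mathcal Mh$ equals
\[
\eps^2{\rm div}\big(Q_2'(\nabla u-\nabla\phi)\nabla h+Q_2(\nabla h)\big)+\eps^3{\rm div}\big(G_\eps[u+h]-G_\eps[u]\big)\,,
\]
which lies in $\mathcal O(\eps^{p+1})$.
\end{proof}

Finitely many applications give $u=\phi+\eps\phi_1+h$ with $\nabla h\in\mathcal O(\eps^2)$ and $\mathcal F(u)\in\mathcal O(\eps^p)$, for any prescribed $p$. Integrating $h_\tau$ in time gives $\|h\|_{L^2}=O(1)$, so that
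\[
\|h\|_{L^\infty}^2\le\|h\|_{L^2}\|h_\xi\|_{L^2}=O(\eps^2)\,.
\]
Define $Z^\eps=Y(\Theta,x,t)$. Since $\partial^\gamma a=O(\eps^{2+|\gamma|})$ for $|\gamma|\geq1$, each $W_j$ is $O(\eps^3)$. This proves Theorem \ref{thm-kdv}(i).

\subsection{The Whitham Scaling}\label{sec-wscale}

For Theorem \ref{thm-wme} take $\Theta=\eps^{-1}(\Phi+\eps\Phi_1+\cdots+\eps^p\Phi_p)(\eps x,\eps t)$. The leading term of $\mathcal W$ vanishes by (\ref{WME}). The later terms vanish if
\[
(\sA_\omega\Phi_{jT}+\sA_k\Phi_{jX})_T+(\sB_\omega\Phi_{jT}+\sB_k\Phi_{jX})_X=f_j\,,
\]
where $f_j$ depends on $\Phi,\ldots,\Phi_{j-1}$. Each term of $f_j$ contains a derivative of $(k,\omega)$ or of an earlier corrector, so $f_j\in C^\infty([0,T_0];H^\infty)$ by induction. By (H2) these linear equations are uniformly strictly hyperbolic. They therefore have solutions in the same class with zero Cauchy data.

In both scalings, (\ref{res}) now shows that for any prescribed power $\varrho$ of $\eps$ we can choose $N$ and $p$ so that
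\begin{equation}\label{small}
\Big\|\sup_\theta|\partial^\gamma_{\theta,x,t}{\rm Res}|\Big\|_{L^2(dx)\cap L^\infty(dx)}\le C_\gamma\varrho\qquad\mbox{for all }\gamma\,,
\end{equation}
uniformly on the time interval concerned.

\section{Error Estimates}\label{sec-err}

Theorems \ref{thm-kdv} and \ref{thm-wme} both follow from one linear estimate.

\begin{proposition}\label{prop}
Let $\Theta$ be a family of phases on $\R\times[0,T_0/\delta]$. Suppose that $a=(\Theta_x,\Theta_t)$ lies in a fixed compact set on which (H1)--(H3) hold, that $|\partial^\gamma a|\le C_\gamma\delta$ for $|\gamma|\ge1$, and that (\ref{small}) holds with $\varrho\le\delta^3$. Put $Z^\eps=Y(\Theta,x,t)$. For small $\delta$, solutions of
\begin{equation}\label{lin}
v_t=\bM^{-1}\big(\bP+\D^2S(Z^\eps)\big)v+f
\end{equation}
satisfy
\[
\|v(t)\|\le\frac C\delta\Big(\|v(0)\|+\int_0^t\|f\|\,dt'\Big)\,,\qquad0\le t\le T_0/\delta\,.
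\]
\end{proposition}

We work with the phase $y$ as spatial variable. The $L^2(\R)$ inner product is $\langle\cdot,\cdot\rangle$, and the constants implied by $\lesssim$ and $\approx$ are independent of $\delta$ and $t$.

Call an operator \emph{smoothing} if its kernel is smooth, with every derivative bounded by $C_p(1+|y-y'|)^{-p}$ for all $p$. Composition with a differential operator with $C_b^\infty$ coefficients preserves this class. Call an operator \emph{admissible} if it is the sum of a smoothing operator and a differential operator with $C_b^\infty$ coefficients whose $(i,j)$ entry has order at most $m_i+m_j$. Admissible operators define bounded forms on $\cH$. An admissible operator, or a function in $C_b^\infty$, is said to be $O(\delta)$ if each of its defining bounds is $O(\delta)$.

\subsection{Forms which Annihilate the Phase Mode}

Let $I_j=(2\pi(j-1),2\pi(j+1))$. Let $\chi_j(y)=\chi_0(y-2\pi j)\geq0$ be a smooth partition of unity with $\chi_j$ supported in $I_j$ and $\chi_0>0$ on $[-\pi,\pi]$. Let $\psi\in C_b^\infty$ have $L^2$ norm bounded below on every interval of length $2\pi$. We measure the distance of $v$ from a local multiple of $\psi$ by
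\[
[v]_\psi^2=\sum_j\min_{\alpha\in\R}\|v-\alpha\psi\|^2_{\cH(I_j)}\,.
\]
Put $h_j=\chi_j\psi/\langle\chi_j\psi,\psi\rangle$ and decompose
\begin{equation}\label{dec}
v=\sum_j\alpha_j\chi_j\psi+r\,,\qquad\alpha_j=\langle h_j,v\rangle\,.
\end{equation}
With $(\Delta\alpha)_j=\alpha_{j+1}-\alpha_j$ we have
\begin{equation}\label{equiv}
[v]_\psi\approx\|\Delta\alpha\|_{\ell^2}+\|r\|\,,\qquad\|v\|\approx[v]_\psi+\|\alpha\|_{\ell^2}\,.
\end{equation}
Indeed, $\langle h_j,\psi\rangle=1$, so $\|v-\alpha_j\psi\|_{\cH(I_j)}$ is comparable to the minimum over $\alpha$. This bounds $r=\sum\chi_j(v-\alpha_j\psi)$, and comparison on $I_j\cap I_{j+1}$ bounds $\Delta\alpha$. The reverse inequality follows from
\begin{equation}\label{local}
v-\alpha_j\psi=\sum_{|i-j|=1}(\alpha_i-\alpha_j)\chi_i\psi+r\qquad\mbox{on }I_j\,.
\end{equation}

\begin{lemma}\label{lem-form}
Let $\bR$ be real, symmetric and admissible, with $\bR=O(\eta)$ and $\bR\psi=O(\eta')$. Then $|\langle\bR v,v\rangle|\lesssim\eta[v]_\psi^2+\eta'\|v\|^2$.
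\end{lemma}

\begin{proof}
For any $\alpha\in\ell^2$, $r\in\cH$ and $v=\sum\alpha_j\chi_j\psi+r$, symmetry and $\sum\chi_i=1$ give
\[
\langle\bR v,v\rangle=\mathcal Q_{\bR,\psi}(\alpha,r)+\sum_j\alpha_j\langle\bR\psi,\chi_j(\alpha_j\psi+2r)\rangle\,,
\]
where
\begin{equation}\label{Qform}
\begin{split}
\mathcal Q_{\bR,\psi}=\sum_{i,j}\Big(&-\tfrac12(\alpha_i-\alpha_j)^2\langle\bR\chi_i\psi,\chi_j\psi\rangle\\
&+2(\alpha_i-\alpha_j)\langle\bR\chi_i\psi,\chi_jr\rangle+\langle\bR\chi_ir,\chi_jr\rangle\Big)\,.
\end{split}
\end{equation}
The form of $\chi_j\bR\chi_i$ has norm $\lesssim\eta(1+|i-j|)^{-p}$ for every $p$. Also $\sum_j|\alpha_{j+l}-\alpha_j|^2\le l^2\|\Delta\alpha\|^2_{\ell^2}$. Now use (\ref{dec}) and (\ref{equiv}).
\end{proof}

\subsection{A Conserved Form for the Uniform Wavetrain}

Write $\bL^a$ for $\bL$ acting on the line, and put $\psi^a=k^{-1/2}\Zh_\theta(\cdot\,;a)$. Estimate (\ref{coer0}) below corresponds to the ``coercivity at the cost of a derivative'' of \cite{bdr}. Here it is obtained without a positive conserved energy.

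\begin{lemma}\label{lem-sym}
The set of $a$ satisfying (H1)--(H3) is open. Near any compact subset of it there is a smooth family of real symmetric smoothing operators $\bK^a$ such that
\begin{gather}
\bK^a\psi^a=0\,,\qquad\bK^a\bM^{-1}\bL^a=\bL^a\bM^{-1}\bK^a\,,\label{comm}\\
\langle(\bL^a+\bK^a)v,v\rangle\gtrsim[v]^2_{\psi^a}\,.\label{coer0}
\end{gather}
\end{lemma}

\begin{proof}
We work first on the periodic space $\cH_{\rm per}$, for $(\ell,a)$ near a fixed $(\ell_*,a_*)$.

\emph{Step 1: spectral projections.} By (H1), (S1) and (S2), the form of $\bL_\ell$ is coercive up to a compact form, and the form of $\bG$ is compact. The eigenvalues of (\ref{pencil}) lie in a strip, because $\bM^{-1}\bL_\ell$ generates a group. By the analytic Fredholm theorem they are isolated and have finite multiplicity. By ellipticity the root vectors are smooth.

A small circle centred at a real eigenvalue defines the projection
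\[
\Pi=-\frac1{2\pi i}\oint(\bL_\ell-\mu\bG)^{-1}\bG\,d\mu\,.
\]
The operators $\bG\Pi$, $\bL_\ell\Pi=\bG\Pi\bG^{-1}\bL_\ell$ and $\bL_\ell\Pi\bG^{-1}\bL_\ell$ are given by
\begin{equation}\label{herm}
-\frac1{2\pi i}\oint\mu^p\,\bG(\bL_\ell-\mu\bG)^{-1}\bG\,d\mu\,,\qquad p=0,1,2\,.
\end{equation}
They are therefore Hermitian. They have finite rank and smooth kernels, which depend smoothly on $(\ell,a)$.

\emph{Step 2: all but finitely many modes have positive energy.} At $(\ell_*,a_*)$ choose a real $\sigma\neq0$ which is not an eigenvalue. The form $\bL_\ell-\sigma\bG$ is nondegenerate and has a finite negative index $\iota$. The operator $(\bL_\ell-\sigma\bG)^{-1}\bG$ is compact, injective and self-adjoint for this form, with eigenvalues $(\mu-\sigma)^{-1}$. Pontryagin's theorem \cite[Ch.~IX]{bognar} states that a bounded self-adjoint operator on such a space has an invariant nonpositive subspace of dimension $\iota$. This subspace lies in the sum of the root spaces of a finite set $\Sigma$ of eigenvalues $\mu$, all real by (H3). Enlarge $\Sigma$ to contain every eigenvalue with $|\mu-\sigma|\le2|\sigma|$.

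Let $\Pi_\mu$, $\mu\in\Sigma$, be the corresponding projections, and let $\Pi_\infty=1-\sum\Pi_\mu$. The range of $\sum\Pi_\mu$ carries the whole negative index, so $\bL_\ell-\sigma\bG$ is coercive on the range of $\Pi_\infty$. On that range the spectral theorem gives $\pm\sigma\bG\le\frac12(\bL_\ell-\sigma\bG)$. Hence $\bL_\ell$ is coercive there.

By (H3), $\bG$ has a definite sign $s_\mu$ on the range of $\Pi_\mu$, unless $(\ell_*,\mu)=(0,0)$. Both properties persist for $(\ell,a)$ near $(\ell_*,a_*)$, with the contours held fixed.

\emph{Step 3: the two modulation modes.} Let $\ell_*=0$. Since $\bL\Zh_\omega=\bM\Zh_\theta$, (\ref{Aw}) and (H2) show that at $\ell=0$ the range of $\Pi_0$ is spanned by $\Zh_\theta$ and $\Zh_\omega$. For small $\ell$, use the basis $\Pi_0\Zh_\theta,\Pi_0\Zh_\omega$, with coordinates $z_1,z_2$. By (\ref{branch}), the two eigenvalues in this range are $\mu_\pm=\nu_\pm(k\ell)-\omega\ell$. Let $\bar\mu$ be their mean.

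Let $\Gamma$ and $H$ be the matrices of the forms $\bG$ and $\bL_\ell-\bar\mu\bG$ in this basis. At $\ell=0$, (\ref{Aw}) gives $\det\Gamma=-\sA_\omega^2$ and $H={\rm diag}(0,\sA_\omega)$. Since $c_+\ne c_-$,
\[
\det H=-\tfrac14(\mu_+-\mu_-)^2\det\Gamma\gtrsim\ell^2\,.
\]
With $s_0={\rm sign}\,\sA_\omega$, and using $H_{21}=O(\ell)$,
\begin{equation}\label{crit}
s_0z^*Hz=|H_{22}|\Big|z_2+\frac{H_{21}}{H_{22}}z_1\Big|^2+\frac{\det H}{|H_{22}|}|z_1|^2\gtrsim|z_2|^2+\ell^2|z_1|^2\,.
\end{equation}

\emph{Step 4: assembly.} Define $\bK_\ell$ by
\[
\bL_\ell+\bK_\ell=\bL_\ell\Pi_\infty+\sum_{\mu\in\Sigma}s_\mu\bG\Pi_\mu\,,
\]
where for $\ell_*=0$ the term $\mu=0$ is replaced by $s_0(\bL_\ell-\bar\mu\bG)\Pi_0$. By (\ref{herm}), $\bK_\ell$ has finite rank, and both $\bK_\ell$ and $\bK_\ell\bG^{-1}\bL_\ell$ are Hermitian. If $\ell_*=0$ then $\bK_0\Zh_\theta=0$. If $\ell_*\neq0$ we take the neighbourhood to exclude $\ell=0$. Steps 2 and 3 give
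\begin{equation}\label{coerl}
\lth v,(\bL_\ell+\bK_\ell)v\rth\gtrsim{\rm dist}_{\cH_{\rm per}}(v,\mathbb C\Zh_\theta)^2+\ell^2\|v\|^2_{\cH_{\rm per}}\,.
\end{equation}

These properties are preserved by convex combinations. After conjugation by $e^{i\ell y}$ the problem depends only on $\ell$ modulo $1$. We may therefore glue the local constructions by a finite partition of unity in $(\ell,a)$, with $\ell\in\R/\mathbb Z$.

Let $\bK^a$ act as $\bK_\ell$ in the Bloch representation $v=\int_{-1/2}^{1/2}e^{i\ell y}v_\ell\,d\ell$. Integration by parts in $\ell$ shows that it is smoothing, and (\ref{comm}) holds on each fibre. Parseval's identity for the sequence $v(\cdot+2\pi j)|_{I_0}$, in the quotient space $\cH(I_0)/\mathbb C\Zh_\theta$, gives
\[
[v]_{\psi^a}^2=\int_{-1/2}^{1/2}{\rm dist}_{\cH(I_0)}(e^{i\ell y}v_\ell,\mathbb C\Zh_\theta)^2\,d\ell\,.
\]
The integrand is bounded by a multiple of the right side of (\ref{coerl}), which proves (\ref{coer0}). Replacing the kernel by its real part preserves (\ref{comm}), and preserves (\ref{coer0}) for real $v$.

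It remains to check openness, which is clear for (H1) and (H2). For $(\ell,a)$ near $(\ell_*,a_*)$, an eigenfunction with $(\ell,\mu)\neq(0,0)$ lies in the range of one of the projections. One of $\bG$, $\bL_\ell$ and $\bL_\ell-\bar\mu\bG$ is definite there, and in each case (\ref{pencil}) gives $\lth v,\bG v\rth\ne0$. Compactness in $\ell$ completes the proof.
\end{proof}

\subsection{The Form for the Modulated Wavetrain}

We now prove Proposition \ref{prop}. Put $y=\Theta(x,t)$ and $v(x,t)=k^{1/2}\tilde v(y,t)$, transform $f$ in the same way, and drop the tildes. This change is unitary in $L^2$ and gives a uniformly equivalent norm on $\cH$. Since $k_t=\omega_x$, equation (\ref{lin}) becomes $v_t=\bM^{-1}\widetilde\bL v+f$, with
\[
\widetilde\bL=\bP(k\partial_y+\tfrac12k_y)+\D^2S(Z^\eps)-\bM(\omega\partial_y+\tfrac12\omega_y)\,.
\]
This operator is symmetric and admissible. Its coefficients at $y$ differ by $O(\delta)$ from those of $\bL^{a(y,t)}$. Time derivatives are now taken at fixed $y$, so $\widetilde\bL_t=O(\delta)$.

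The phase mode of the modulated wave is
\[
\psi=k^{-1/2}Y_\theta(y,x,t)=\psi^{a(y,t)}(y)+O(\delta)\,.
\]
Differentiating (\ref{shift}) in $\sigma$ and using (\ref{small}) gives
\begin{equation}\label{jacobi}
\psi_t-\bM^{-1}\widetilde\bL\psi=O(\delta^3)\,.
\end{equation}
Moreover $\psi_t=O(\delta)$, and hence $\widetilde\bL\psi=O(\delta)$. From now on $[v]$ means $[v]_\psi$.

Let $\bK$ have the kernel $\bK^a(y,y')$, with $a$ evaluated at $(\frac12(y+y'),t)$. It is symmetric and smoothing, and
\begin{equation}\label{approx}
\bK_t=O(\delta)\,,\qquad\bK\psi=O(\delta)\,,\qquad\bK\bM^{-1}\widetilde\bL-\widetilde\bL\bM^{-1}\bK=O(\delta)\,.
\end{equation}
To see the last two statements, note that the expressions vanish by (\ref{comm}) when $a$ is frozen. Every remaining term contains either a derivative of $a$, or a difference of values of $a$ of size $O(\delta|y-y'|)$. The factor $|y-y'|$ is absorbed by the decay of the kernel.

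We next remove the error $g=(\widetilde\bL+\bK)\psi=O(\delta)$. With $g_j=\chi_jg$, define
\[
\bC v=\sum_j\Big(g_j\langle h_j,v\rangle+h_j\langle g_j,v\rangle-\langle g_j,\psi\rangle h_j\langle h_j,v\rangle\Big)\,.
\]
This operator is symmetric and smoothing, $\bC$ and $\bC_t$ are $O(\delta)$, and $\bC\psi=g$. Therefore
\[
\Lambda:=\widetilde\bL+\bK-\bC\qquad\mbox{satisfies}\qquad\Lambda\psi=0\,.
\]

\begin{lemma}\label{lem-coer}
For small $\delta$, $\langle\Lambda v,v\rangle\ge C^{-1}[v]^2-C\delta^2\|v\|^2$.
\end{lemma}

\begin{proof}
Suppose first that $v$ is supported in an interval $J$ of length $2\rho/\delta$, where $\rho$ is a small constant. Let $a_*$ be the value of $a$ at its centre, and put $\Lambda_*=\bL^{a_*}+\bK^{a_*}$ and $\psi_*=\psi^{a_*}$. Take $(\alpha,r)$ from (\ref{dec}) and put $v_*=\sum\alpha_j\chi_j\psi_*+r$. Since $\Lambda\psi=\Lambda_*\psi_*=0$,
\[
\langle\Lambda v,v\rangle=\mathcal Q_{\Lambda,\psi}(\alpha,r)\,,\qquad\langle\Lambda_*v_*,v_*\rangle=\mathcal Q_{\Lambda_*,\psi_*}(\alpha,r)\,.
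\]
In each nonzero term of (\ref{Qform}), one of $I_i$ and $I_j$ is within a bounded distance of $J$. Hence $|a-a_*|\lesssim\rho+\delta(1+|i-j|)$ on and between these two intervals. The estimate in Lemma \ref{lem-form} then shows that the two forms differ by $\lesssim(\rho+\delta)[v]^2$.

By (\ref{local}), applied to $v$ and to $v_*$, we also have $\big|[v_*]_{\psi_*}-[v]\big|\lesssim(\rho+\delta)[v]$. Here we use that the orthogonal projections onto $\psi$ and $\psi_*$ in $\cH(I_j)$ differ by $O(\rho+\delta)$ for $I_j$ near $J$. Fixing $\rho$ small, (\ref{coer0}) gives $\langle\Lambda v,v\rangle\gtrsim[v]^2$.

For general $v$, choose $\eta_l(y)=\eta(\delta y/\rho-l)$, with $\eta$ smooth and supported in $(-1,1)$ and $\sum_l\eta_l^2=1$. The IMS localisation formula \cite{cfks} reads
\[
\Lambda=\sum_l\eta_l\Lambda\eta_l+\tfrac12\sum_l[\eta_l,[\eta_l,\Lambda]]\,.
\]
The last sum is admissible and $O(\delta^2)$, since each term contains two derivatives or two differences of $\eta_l$. On each $I_j$ only boundedly many $\eta_l$ are nonzero, and each differs from the constant $\eta_l(2\pi j)$ by $O(\delta)$. Hence $[v]^2\le2\sum_l[\eta_lv]^2+C\delta^2\|v\|^2$. Applying the first part to each $\eta_lv$ finishes the proof.
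\end{proof}

By Lemmas \ref{lem-form} and \ref{lem-coer} and (\ref{equiv}), for a large fixed $C_0$ and small $\delta$,
\[
\mathscr E:=\langle\Lambda v,v\rangle+C_0\delta^2\|\alpha\|_{\ell^2}^2\approx[v]^2+\delta^2\|v\|^2\,.
\]
By density it suffices to estimate $\mathscr E$ for smooth solutions. We have
\[
\frac d{dt}\langle\Lambda v,v\rangle=\langle\bR v,v\rangle+2\langle\Lambda v,f\rangle\,,\qquad\bR=\Lambda_t+\Lambda\bM^{-1}\widetilde\bL-\widetilde\bL\bM^{-1}\Lambda\,.
\]
The two terms $\widetilde\bL\bM^{-1}\widetilde\bL$ cancel exactly, so no derivatives are lost. By (\ref{approx}), the symmetric operator $\bR$ is admissible and $O(\delta)$. Differentiating $\Lambda\psi=0$ in time and using (\ref{jacobi}) gives
\[
\bR\psi=\Lambda(\bM^{-1}\widetilde\bL\psi-\psi_t)=O(\delta^3)\,.
\]
Lemma \ref{lem-form} now yields $|\langle\bR v,v\rangle|\lesssim\delta[v]^2+\delta^3\|v\|^2\lesssim\delta\mathscr E$. By polarisation, it also yields $|\langle\Lambda v,f\rangle|\lesssim[v]\,\|f\|$.

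For the other part of $\mathscr E$,
\[
\dot\alpha_j=\langle\partial_th_j,v\rangle-\langle\widetilde\bL\bM^{-1}h_j,v-\alpha_j\psi\rangle+\alpha_j\langle h_j,\bM^{-1}\widetilde\bL\psi\rangle+\langle h_j,f\rangle\,,
\]
so that $\|\dot\alpha\|_{\ell^2}\lesssim[v]+\delta\|v\|+\|f\|$. Altogether,
\[
\dot{\mathscr E}\lesssim\delta\mathscr E+\mathscr E^{1/2}\|f\|\,.
\]
Since $\delta\|v\|\lesssim\mathscr E^{1/2}\lesssim\|v\|$, Gronwall's inequality proves Proposition \ref{prop}.\qed

\subsection{The Nonlinear Problem}

\begin{proof}[Proof of Theorems \ref{thm-kdv} and \ref{thm-wme}]
Take $(\delta,\varrho)=(\eps^3,\eps^{n+6})$ in \S\ref{sec-kdvscale}, or $(\delta,\varrho)=(\eps,\eps^{n+2})$ in \S\ref{sec-wscale}. Then $\varrho\le\delta^5$. Proposition \ref{prop} applies for small $\eps$, because (H1)--(H3) hold on an open set. By (S2), the error $v=Z-Z^\eps$ solves (\ref{lin}) with $\|f\|\lesssim\|v\|^2+\varrho$ as long as $\|v\|\le1$. Thus $V(t)=\sup_{t'\le t}\|v(t')\|$ satisfies
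\[
V\le C_1\big(\delta^{-1}d+\delta^{-2}\varrho+\delta^{-2}V^2\big)\,.
\]
Put $V_0=2C_1(\delta^{-1}d+\delta^{-2}\varrho)$. If $d\le d_0\delta^3$, with $d_0$ and $\delta$ small, then $C_1\delta^{-2}V_0\le\frac14$. Hence $V\le V_0$ implies $V\le\frac34V_0$. By continuity and local well-posedness, the solution exists and satisfies $V\le V_0$ up to $t=T_0/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fail}]
This is the usual passage from linear to nonlinear instability, as in \cite[\S5.1]{henry}. Work in the frame of the uniform wave, and let $U(t)$ be the linearised group on $\cH$. Non-real eigenvalues of (\ref{pencil}) come in conjugate pairs. Cutting off a growing Bloch mode on long intervals shows that the generator has spectrum in the open right half plane. So the growth bound $\gamma$ is positive, and $e^{\gamma t}\le\|U(t)\|\le C_\eta e^{(\gamma+\eta)t}$ for each $\eta>0$.

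Define $t_*$ by $\eps^ne^{\gamma t_*}=4\eps^{1/2}$. Choose $v_0$ with $\|v_0\|=\eps^n$ and $\|U(t_*)v_0\|\ge2\eps^{1/2}$. Fix $\eta$ so small that $\beta(t):=\eps^ne^{(\gamma+\eta)t}\lesssim\eps^{3/8}$ on $[0,t_*]$.

Since $\phi$ is bounded, $Z^\eps$ differs from the uniform wave by $O(\eps)$ in $C_b^\infty$. The error with data $v_0$ therefore solves the linearisation about the uniform wave, with a forcing of norm $\lesssim\eps\|v\|+\|v\|^2+\eps^{n+6}$. As long as $\|v\|\le2C_\eta\beta$, Duhamel's formula gives
\[
\|v(t)-U(t)v_0\|\lesssim t\,\eps^{3/8}\beta(t)\,.
\]
The bound $\|v\|\le2C_\eta\beta$ thus persists up to $t_*=O(|\log\eps|)$. At that time the right side is $O(\eps^{3/4}|\log\eps|)$, so $\|v(t_*)\|\ge\eps^{1/2}$.
\end{proof}

\section{Example 1 - Kink Trains in a Periodic Potential}\label{sec-kink}

Let $V$ be any smooth nonconstant $2\pi$-periodic function, and consider
\begin{equation}\label{KG}
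u_{tt}-u_{xx}+V'(u)=0\,.
\end{equation}
This equation has no gauge symmetry and is in general not integrable. With $Z=(u,p)$ and $\mathcal L=pu_t-\frac12p^2-\frac12u_x^2-V(u)$, conditions (S1) and (S2) hold with $(m_1,m_2)=(1,0)$.

For $|\omega|<k$ put $r=\sqrt{k^2-\omega^2}$. The kink trains $u=U(\theta)$, with $U(\theta+2\pi)=U(\theta)+2\pi$, solve
\[
rU_\theta=\sqrt{2(V(U)+h)}\,,\qquad h>-\min V\,.
\]
Let $J_n$ be the mean of $(2V(u)+2h)^{-n/2}$ over $0\le u\le2\pi$. The period condition is $rJ_1=1$, and it determines $h$ for each $r>0$. Averaging gives $\mathscr L=-F(r)$ with $F=rJ_{-1}-h$. Using $dJ_n/dh=-nJ_{n+2}$,
\[
F'=J_{-1}\,,\qquad F''=\frac{J_1^3}{J_3}\,,\qquad F'''=\frac{3J_1^4}{J_3}\Big(\frac{J_1J_5}{J_3^2}-1\Big)\,.
\]
Put $c_0^2=rF''/F'=J_1^2/(J_{-1}J_3)$, which is less than $1$ by the Cauchy--Schwarz inequality. Then
\[
\sA_\omega=r^{-3}F'(k^2-c_0^2\omega^2)>0\,,\qquad\Delta_L=-F'F''/r<0\,,
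\]
so (H2) holds.

The symbol in (H1) has diagonal $(\xi^2,1)$ and determinant $\xi^2(1-\omega^2/k^2)$, so the required inequality holds. Since $U_\theta>0$, every function $v=(v_1,v_2)$ with $v(\theta+2\pi)=e^{2\pi i\ell}v(\theta)$ satisfies
\[
\lth v,\bL v\rth=\frac1{2\pi}\int_0^{2\pi}|v_2-\omega\partial_\theta v_1|^2+r^2U_\theta^2\,|\partial_\theta(v_1/U_\theta)|^2\,d\theta\,.
\]
This reflects the known spectral stability of these waves \cite{jmmp}. The right side vanishes only when $\ell=0$ and $v$ is a multiple of $\Zh_\theta$, which gives the kernel condition. For every other eigenfunction of (\ref{pencil}), $\mu\lth v,\bG v\rth=\lth v,\bL_\ell v\rth>0$, which gives (H3). Hence \emph{Theorems \ref{thm-kdv} and \ref{thm-wme} hold for every subluminal kink train of (\ref{KG}), with no further assumption}.

For a train at rest, $\omega_0=0$, the characteristics are $c=\pm c_0$. Differentiating $\mathscr L$ gives
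\[
\sT=2cJ_{-1}J_1\,,\qquad\frac\sN\sT=-\frac{3c}{2k}\Big(\frac{J_1J_5}{J_3^2}-c^2\Big)\,.
\]
The nonlinear coefficient never vanishes, because $J_1J_5>J_3^2$.

For the sine-Gordon potential $V=1-\cos u$, put $m=2/(2+h)$. Let $K$ and $E$ be the complete elliptic integrals with parameter $m$, and let $\Upsilon=(2-m)E-2(1-m)K$. This is positive, since $\Upsilon(0)=0$ and $\Upsilon'=\frac32(K-E)$. Evaluating the $J_n$ gives
\[
k=\frac\pi{\sqrt m\,K}\,,\qquad c^2=\frac{(1-m)K^2}{E^2}\,,\qquad\frac{J_1J_5}{J_3^2}-c^2=\frac{2K\Upsilon}{3E^2}\,.
\]
The linearisation is Lam\'e's equation. Hermite's solution \cite[Ch.~XXIII]{whw} gives the branch with $c>0$ as
\[
\kappa=\frac{\nu\sqrt{(1-m\nu^2)(1-m-m\nu^2)}}{K}\int_0^K\frac{dz}{{\rm dn}^2z-m\nu^2}
=\frac\nu c\Big(1+\frac{m\Upsilon\nu^2}{6(1-m)E}+O(\nu^4)\Big)\,.
\]
Comparison with (\ref{branch}) determines $\sK/\sT$. For either sign of $c$, the equation justified by Theorem \ref{thm-kdv} is
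\[
q_T=\frac{c\Upsilon}{E^3}\Big(\frac{KE}k\,qq_X+\frac{\pi^2}{6k^2}\,q_{XXX}\Big)\,.
\]

\section{Example 2 - Wavetrains of Indefinite Energy}

To see that (H3) reaches beyond positive energy, consider
\[
i\Psi_t+\Psi_{xx}+(b-|\Psi|^2)\Psi=\lambda\nabla S_1(\Psi)\,,\qquad\Psi\in\mathbb C\cong\R^2\,,
\]
where $b$ is real and $S_1$ is any smooth real function. Here $\bM$ is rotation through a right angle and $m_1=m_2=1$.

For $\lambda=0$ there are plane waves $\sqrt\rho\,e^{i\theta}$ with $\rho=b-\omega-k^2>0$. They have $\mathscr L=\rho^2/4$, so that $\sA_\omega=\frac12$ and $\Delta_L=-\rho/2$. Factor $e^{i\theta}$ out of the perturbation. On the Fourier mode of wavenumber $\kappa\in k(\ell+\mathbb Z)$, the operator $\bL_\ell$ then acts as
\[
{\rm diag}(\kappa^2+2\rho,\kappa^2)-w\kappa\bG\,,\qquad w=2k+\omega/k\,.
\]
The eigenvalues are $\mu=-w\kappa\pm\Omega(\kappa)$, where $\Omega=|\kappa|\sqrt{\kappa^2+2\rho}$. For $\kappa\ne0$ their Krein signs are $\pm$.

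Apart from the double zero at $\kappa=0$, a collision between the two branches requires $\kappa-\kappa'=jk$ for a nonzero integer $j$. Since $\Omega$ is even and convex, it then requires
\[
|wjk|=\Omega(\kappa)+\Omega(\kappa')\ge2\Omega(jk/2)\ge|jk|\sqrt{2\rho+k^2/4}\,.
\]
So (H1)--(H3) hold whenever
\[
2\rho<w^2<2\rho+k^2/4\,.
\]
The left inequality makes the energy indefinite at small $\kappa$.

For small $\lambda$ the waves persist. Indeed, (H1) allows the profile equation to be solved up to a multiple of the unperturbed $\Zh_\theta$, and that multiple vanishes by translation invariance of the action. The openness argument in Lemma \ref{lem-sym} applies with $\lambda$ as an extra parameter. Theorems \ref{thm-kdv} and \ref{thm-wme} therefore hold for these waves. Their energy is still indefinite, and for general $S_1$ the gauge symmetry is broken.

\section{Example 3 - The Complex Klein--Gordon Equation}\label{sec-ckg}

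The second example of \cite{r19}, with its parameter $\alpha=-1$, is
\[
\Psi_{tt}-\Psi_{xx}+\Psi-|\Psi|^2\Psi=0\,.
\]
It takes the form (\ref{EL}) as in \S\ref{sec-kink}. The plane waves $\sqrt\rho\,e^{i\theta}$ have $\rho=1+k^2-\omega^2$, $\mathscr L=-\rho^2/4$ and $\Delta_L=\rho(2-3\rho)$.

Take $\omega=0$ and $k^2>\frac23$. Then $\sA_\omega=\rho$ and $\Delta_L<0$, so (H2) holds. After factoring out $e^{i\theta}$, the operator $\bL$ has determinant $j^2k^2\big((j^2-6)k^2-2\big)$ on the $j$th Fourier mode. This vanishes only for $j=0$, where the kernel is the phase mode, so (H1) holds. The formal KdV equation is therefore available, and by \S\ref{sec-mod} it can be corrected to any order.

However, $e^{\sqrt{2\rho}\,t}e^{ikx}$ solves the linearised equation, so Theorem \ref{thm-fail} applies. Suitable initial errors of any fixed power of $\eps$ destroy the approximation in a time $O(|\log\eps|)$. The instability belongs to the amplitude mode, which the WMEs do not detect.

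\section{Concluding Remarks}\label{sec-cr}

For nondegenerate hyperbolic wavetrains of (\ref{EL}), the universal KdV equation describes true solutions on its natural time scale when the Krein signatures are definite. The error estimate fails when the wave is spectrally unstable. This leaves undecided the spectrally stable waves for which (H3) fails, such as those with a collision of opposite signatures. Theorem \ref{thm-fail} also does not exclude that specially chosen solutions near an unstable wave follow (\ref{KdV}).

Two restrictions should be noted. First, the initial data must lie in a ball of radius of order $\eps^9$ about a corrected ansatz. For NLS plane waves, results such as \cite{st} need far fewer corrections. Second, the class (\ref{EL}) is smaller than that covered by the formal theory. It excludes quasilinear problems, and (H1) excludes superluminal waves and waves with several phases or a mean flow, such as those of the generalised KdV equation. For the last group one would need a form $\Lambda$ which annihilates several phase modes at once.

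Finally, the modified KdV regime of \cite{r20} lies outside Proposition \ref{prop}. There the gradient of the wavenumber is of order $\eps^2$ while the time scale is still $\eps^{-3}$, so a further cancellation would be required.

\begin{thebibliography}{99}\small
\bibitem{bds} R. Bauer, W.-P. D\"ull and G. Schneider. The KdV, the Burgers, and the Whitham limit for a spatially periodic Boussinesq model. arXiv:1608.05632.
\bibitem{bnr} S. Benzoni-Gavage, P. Noble and L.M. Rodrigues. Slow modulations of periodic waves in Hamiltonian PDEs, with application to capillary fluids. \emph{J. Nonlinear Sci.} 24 (2014).
\bibitem{bgss} F. B\'ethuel, P. Gravejat, J.-C. Saut and D. Smets. On the Korteweg--de Vries long-wave approximation of the Gross--Pitaevskii equation I. \emph{Int. Math. Res. Not.} (2009).
\bibitem{bognar} J. Bogn\'ar. \emph{Indefinite Inner Product Spaces}. Springer (1974).
\bibitem{bs} J.L. Bona and R. Smith. The initial-value problem for the Korteweg--de Vries equation. \emph{Phil. Trans. R. Soc. A} 278 (1975).
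\bibitem{b13} T.J. Bridges. A universal form for the emergence of the Korteweg--de Vries equation. \emph{Proc. R. Soc. A} 469 (2013).
\bibitem{bks} T.J. Bridges, A. Kostianko and G. Schneider. A proof of validity for multiphase Whitham modulation theory. arXiv:2003.10732.
\bibitem{bkz} T.J. Bridges, A. Kostianko and S. Zelik. Validity of the hyperbolic Whitham modulation equations in Sobolev spaces. arXiv:2005.10564.
\bibitem{bm} R.J. Buckingham and P.D. Miller. The sine-Gordon equation in the semiclassical limit: dynamics of fluxon condensates. \emph{Mem. Amer. Math. Soc.} 225 (2013).
\bibitem{bdr} E. Bukieda and B. de Rijk. Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations. arXiv:2607.08401.
\bibitem{cds} M. Chirilus-Bruckner, W.-P. D\"ull and G. Schneider. Validity of the KdV equation for the modulation of periodic traveling waves in the NLS equation. \emph{J. Math. Anal. Appl.} 414 (2014).
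\bibitem{cr} D. Chiron and F. Rousset. The KdV/KP-I limit of the nonlinear Schr\"odinger equation. \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{cfks} H.L. Cycon, R.G. Froese, W. Kirsch and B. Simon. \emph{Schr\"odinger Operators}. Springer (1987).
\bibitem{dsss} A. Doelman, B. Sandstede, A. Scheel and G. Schneider. The dynamics of modulated wave trains. \emph{Mem. Amer. Math. Soc.} 199 (2009).
\bibitem{ds} W.-P. D\"ull and G. Schneider. Validity of Whitham's equations for the modulation of periodic traveling waves in the NLS equation. \emph{J. Nonlinear Sci.} 19 (2009).
\bibitem{henry} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer (1981).
\bibitem{hls} S. Hofbauer, X. Liao and G. Schneider. Validity of the Whitham approximation for a complex cubic Klein--Gordon equation. CRC Preprint 2022/64, Karlsruhe Institute of Technology.
\bibitem{jz} M.A. Johnson and K. Zumbrun. Rigorous justification of the Whitham modulation equations for the generalized Korteweg--de Vries equation. \emph{Stud. Appl. Math.} 125 (2010).
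\bibitem{jmmp} C.K.R.T. Jones, R. Marangell, P.D. Miller and R.G. Plaza. Spectral and modulational stability of periodic wavetrains for the nonlinear Klein--Gordon equation. \emph{J. Differential Equations} 257 (2014).
\bibitem{ll} P.D. Lax and C.D. Levermore. The small dispersion limit of the Korteweg--de Vries equation I--III. \emph{Comm. Pure Appl. Math.} 36 (1983).
\bibitem{luke} J.C. Luke. A perturbation method for nonlinear dispersive wave problems. \emph{Proc. R. Soc. A} 292 (1966).
\bibitem{r19} D.J. Ratliff. Dispersive dynamics in the characteristic moving frame. \emph{Proc. R. Soc. A} 475 (2019); arXiv:1811.00835.
\bibitem{r20} D.J. Ratliff. Genuine nonlinearity and its connection to the modified Korteweg--de Vries equation in phase dynamics. arXiv:2009.07903.
\bibitem{rod} L.M. Rodrigues. Linear asymptotic stability and modulation behavior near periodic waves of the Korteweg--de Vries equation. arXiv:1706.05752.
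\bibitem{st} G. Schneider and N. Thorin. A unified Sobolev framework for long-wave limits of the Gross--Pitaevskii equation. arXiv:2611.24536.
\bibitem{ww} C.E. Wayne and J.D. Wright. Higher order modulation equations for a Boussinesq equation. arXiv:math/0207148.
\bibitem{wlnlw} G.B. Whitham. \emph{Linear and Nonlinear Waves}. Wiley (1974).
\bibitem{whw} E.T. Whittaker and G.N. Watson. \emph{A Course of Modern Analysis}, 4th ed. Cambridge University Press (1927).
\bibitem{ys} V.A. Yakubovich and V.M. Starzhinskii. \emph{Linear Differential Equations with Periodic Coefficients}. Wiley (1975).
\end{thebibliography}

\end{document}
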